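\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\on}{\operatorname}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Energy identity without an entropy condition]{The energy identity for approximations of harmonic maps without an entropy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the entropy condition in Lamm's energy identity for the Sacks-Uhlenbeck and the biharmonic approximation is automatically satisfied if the target is an arbitrary surface or is locally homogeneous. In contrast, the energy identity fails for every target of dimension at least three which contains a nondegenerate minimal two-sphere, and hence for an open and dense set of metrics on every non-aspherical manifold of dimension at least three. For simply connected targets it fails within one homotopy class.
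\end{abstract}

\maketitle

\section{Introduction}
Throughout the paper $(M^2,g)$ and $(N^n,h)$ are closed connected Riemannian manifolds, and we fix an isometric embedding $N\hookrightarrow\R^K$ with second fundamental form $A$. Harmonic maps solve $\Delta u+A(u)(\nabla u,\nabla u)=0$ and are the critical points of
\[
E(u)=\int_M|\nabla u|^2dv_g.
\]
One way of finding them is to replace $E$ by a functional with the Palais-Smale property and to pass to a limit. We consider the functionals
\[
E_\alpha(u)=\int_M(1+|\nabla u|^2)^\alpha dv_g,\qquad E_\eps(u)=\int_M(|\nabla u|^2+\eps|\Delta u|^2)\,dv_g
\]
of Sacks \& Uhlenbeck \cite{SU} and Lamm \cite{La06}. As $\alpha\to1$, resp. $\eps\to0$, a sequence of critical points with bounded energy subconverges to a harmonic map $u_\infty$ away from finitely many points. At these points harmonic spheres $\omega^1,\dots,\omega^l$ split off, which are joined to each other and to $u_\infty$ by annular necks. The \emph{energy identity} is the statement that
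\begin{equation}\label{EI}
E_{\alpha_k}(u_{\alpha_k})-\on{vol}(M),\quad\text{resp. }E_{\eps_k}(u_{\eps_k}),\quad\text{converges to}\quad E(u_\infty)+\sum_{j=1}^lE(\omega^j).
\end{equation}
The \emph{no-neck property} says that the oscillation on the necks tends to zero.

The main theorem of Lamm \cite{La10} gives \eqref{EI} along a subsequence, for every target, under the entropy condition
\begin{align}
\liminf_{\alpha\to1}\,(\alpha-1)\int_M\log(1+|\nabla u_\alpha|^2)(1+|\nabla u_\alpha|^2)^\alpha dv_g&=0,\label{ent}\\
\text{resp.}\qquad\liminf_{\eps\to0}\,\eps\log\Big(\frac1\eps\Big)\int_M|\Delta u_\eps|^2dv_g&=0.\label{epsent}
\end{align}
We ask for which targets this hypothesis can be deleted. So far this was known to be possible for homogeneous targets and impossible for one specially constructed target. Our first result removes the hypothesis for all surfaces and for all locally homogeneous manifolds, that is, manifolds whose universal cover has a transitive isometry group.

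\begin{theorem}\label{main}
Assume that $n=2$ or that $N$ is locally homogeneous, and let $\Lambda>0$. There exist $q,\kappa>0$ such that, for $\alpha-1$ and $\eps$ small, all critical points $u_\alpha$ of $E_\alpha$ and $u_\eps$ of $E_\eps$ with energy at most $\Lambda$ satisfy
\begin{equation}\label{poly}
\|\nabla u_\alpha\|_{L^\infty}\le(\alpha-1)^{-q},\qquad \eps\|\nabla u_\eps\|^2_{L^\infty}+\eps\int_M|\Delta u_\eps|^2dv_g\le\eps^\kappa.
\end{equation}
In particular \eqref{ent} and \eqref{epsent} always hold. Every sequence of critical points with bounded energy has a subsequence which satisfies the energy identity and the no-neck property.
\end{theorem}

\begin{remark}
For $n=2$ the metric on $N$ is arbitrary, and in both cases so is the embedding. The polynomial form of the first bound cannot be improved: by Sharp \cite{Sh}, the low energy degree one critical points from a surface of positive genus to the round $S^2$ concentrate at a scale of order $\sqrt{\alpha-1}$.
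\end{remark}

In higher dimensions the opposite behaviour is the typical one. We call a conformal minimal immersion $\omega:S^2\to N$ \emph{nondegenerate} if the Jacobi operator of the area functional on its normal bundle has trivial kernel.

\begin{theorem}\label{fail}
Let $M=S^2$ with any metric, let $n\ge3$, and assume that $N$ contains a nondegenerate minimal two-sphere. There is a non-empty open interval $I$ such that for every $a\in I$ there exist $\alpha_k\to1$ and critical points $u_{\alpha_k}$ of $E_{\alpha_k}$ with
\[
E_{\alpha_k}(u_{\alpha_k})-\on{vol}(M)=a.
\]
For almost every $a\in I$ no subsequence satisfies the energy identity. If $\pi_1(N)$ is finite, all these maps can be chosen in one homotopy class. The same holds for $E_\eps$, with $E_{\eps_k}(u_{\eps_k})=a$.
\end{theorem}

\begin{corollary}\label{generic}
On every closed manifold $N$ of dimension $n\ge3$ the hypothesis of Theorem \ref{fail} holds for a non-empty open set of smooth metrics. This set is dense if the universal cover of $N$ is not contractible. In particular, the energy identity holds unconditionally for all metrics on a closed manifold if and only if its dimension is at most two.
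\end{corollary}

\begin{remark}\label{ellipsoid}
The equator $\{x_4=0\}$ of the ellipsoid $\{x_1^2+x_2^2+x_3^2+x_4^2/b^2=1\}$ has the Jacobi operator $-\Delta-2/b^2$, so it is nondegenerate for all $b>1$. Thus the energy identity holds for the round $S^3$, but fails for null-homotopic maps into ellipsoids arbitrarily close to it.
\end{remark}

Lamm \cite{La10} also showed that every min-max scheme admits \emph{some} sequence of critical points on the min-max levels which satisfies the entropy condition. Lying on these levels does not by itself imply the energy identity.

\begin{corollary}\label{minmax}
There are a metric on $N=S^3\times S^3$, a homotopy class $H$ of smooth maps $S^2\times S^1\to N$, and critical points $u_{\alpha_k}:S^2\to N$ with $\alpha_k\to1$ and
\[
E_{\alpha_k}(u_{\alpha_k})=\inf_{U\in H}\sup_{t\in S^1}E_{\alpha_k}(U(\cdot,t)),
\]
such that no subsequence satisfies the energy identity. The same holds for $E_\eps$.
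\end{corollary}

\begin{remark}
We prove Theorem \ref{fail} only for the domain $S^2$. We also do not classify the targets of dimension at least three which are covered by neither theorem.
\end{remark}

We now describe the relation to earlier work.

The energy identity for minimizers in a homotopy class is due to Duzaar \& Kuwert \cite{DK} and Chen \& Tian \cite{CT}. For min-max sequences see Jost \cite{Jo} and Moore \cite{MoG}. Y.~Li \& Wang \cite{LW10} computed the energy defect of an arbitrary sequence in terms of the concentration radii, and Roberts \cite{Ro} did so for $E_\eps$. These formulas do not decide whether the defect vanishes.

Y.~Li, Liu \& Wang \cite{LLW} proved \eqref{EI} for targets of positive Ricci curvature under a bound on the Morse index. Remark \ref{ellipsoid} shows that this bound cannot be omitted.

Without assumptions on the sequence, \eqref{EI} was proved for round spheres by Lamm \cite{La06} in the case of $E_\eps$ and by J.~Li \& Zhu \cite{LZ} in the case of $E_\alpha$. Bayer \& Roberts \cite{BR} extended it, together with the no-neck property, to homogeneous targets, which for $E_\eps$ have to be embedded equivariantly. These proofs use the conservation laws coming from isometries of $N$, as in H\'elein \cite{He}. A general metric on $S^2$ has no such conservation law. For a recent result on almost critical points see Woodward \cite{Wo}.

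The known counterexample is due to Y.~Li \& Wang \cite{LW15} and was adapted to $E_\eps$ in \cite{BR}. It uses a specially constructed target and maps in infinitely many homotopy classes. As noted in \cite{BR}, it leaves the case of a fixed homotopy class open.

The paper is organized as follows. In section 2 we prove Theorem \ref{main}. On a long neck around the smallest bubble, the Pohozaev identity forces a radial derivative of size $\sqrt\sigma$, where $\sigma$ measures the perturbation. Testing the equation with Killing or conformal vector fields of the target shows that this derivative is $O(\sigma^{2/3})$, so long necks cannot occur. For surfaces we separate holomorphic from antiholomorphic regions, an idea which Topping \cite{To} used for almost harmonic maps into the round sphere.

In section 3 we prove Theorem \ref{fail}. Two copies of $\omega$ can be joined by a neck along any path in $N$ at arbitrarily small cost in Dirichlet energy. For $n\ge3$ the space of these paths has infinite-dimensional homology, and this forces critical points of the approximations. The argument is in the spirit of Bahri's critical points at infinity \cite{Ba} and of the Morse-theoretic programme of Moore \cite{MoG}. Section 4 contains the proofs of the corollaries.

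The letter $c$ denotes large constants which do not depend on $\alpha$, $\eps$ or the critical point.

\section{Energy identity for surfaces and locally homogeneous targets}

We treat both approximations together. In this section $u$ is $u_\alpha$ or $u_\eps$, its energy is at most $\Lambda$, and $\alpha-1$, resp. $\eps$, is small. We write $\cE(U)$ for the Dirichlet energy of $u$ on $U$ in the first case and for $E_\eps(u,U)$ in the second.

Every point of $M$ is the centre of an isothermal chart in which $g=e^{2\mu}|dz|^2$, with $\mu(0)=0$ and uniform bounds on the derivatives of $\mu$. In a chart, derivatives and integrals are Euclidean unless they carry the subscript $g$.

\subsection{Small energy estimates and the concentration radius}
We use the following estimate from \cite[Section 3]{SU} and \cite[Corollary 2.10]{La06}.

\begin{theorem}\label{reg}
There are $\delta_0,s_0\in(0,1)$ such that $s\le s_0$ and $\cE(B_{100s}(x))\le\delta\le\delta_0$ imply
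\[
s\|\nabla u\|_{L^\infty(B_{2s}(x))}+s^{3/2}\|\nabla^2u\|_{L^4(B_{2s}(x))}\le c\sqrt\delta.
\]
For $u=u_\eps$ we also have $s^j|\nabla^ju|\le c\sqrt\delta$ on $B_{2s}(x)$ for $1\le j\le4$.
\end{theorem}

We take $\delta_0$ and $s_0$ small, so that in particular $|x\cdot\nabla\mu|\le\frac12$ on $B_{s_0}$. Using geodesic balls we define
\[
\rho(x)=\sup\{s\le s_0:\cE(B_{100s}(x))\le\delta_0\},\qquad r=\min_M\rho.
\]
The function $\rho$ is $\frac1{100}$-Lipschitz. Our small parameter is
\[
\sigma=\alpha-1,\quad\text{resp. }\sigma=\eps/r^2,\qquad\text{and we put}\quad\ell=\log(1/\sigma).
\]
We need two facts from the blow-up analysis; see \cite[Sections 2.1 and 3.1]{La10} and \cite[Lemma 3.1]{La06}.
\begin{itemize}
\item[(i)] We have $r^{1-\alpha}\le c$, resp. $\eps/r^2\to0$ as $\eps\to0$. So $\sigma\to0$ in both cases.
\item[(ii)] Suppose that $r\to0$ along a sequence, and centre the chart at a minimum point of $\rho$. Then $u(r\,\cdot)$ subconverges in $C^1_{\on{loc}}$, and smoothly for $u_\eps$, to a non-constant harmonic map $\R^2\to N$ of finite energy. It extends to a harmonic sphere.
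\end{itemize}
We put $w=(1+|\nabla u|_g^2)^{\alpha-1}$, resp. $w=1$. By (i) and Theorem \ref{reg} we have $1\le w\le c$. Let $\tau=\Delta u+A(u)(\nabla u,\nabla u)$ be the tension field in a chart.

\begin{lemma}\label{basic}
We have $\|\tau\|_{L^4(B_{\rho(x)}(x))}\le c\sigma\rho(x)^{-3/2}$, and for $r\le s\le s_0$
\begin{equation}\label{count}
\int_{B_s}\rho^{-2}\le c\log\frac{2s}r,\qquad\int_{B_s}|\tau|\le c\sigma\log\frac{2s}r.
\end{equation}
\end{lemma}
\begin{proof}
The Euler-Lagrange equation reads $\tau=-\nabla\log w\cdot\nabla u$, resp. $\tau=\eps e^{2\mu}(\Delta_g^2u)^\top$. Hence $|\tau|\le c\sigma(|\nabla^2u|+|\nabla u|)$, resp. $|\tau|\le c\eps\rho^{-4}\le c\sigma\rho^{-2}$. The first claim follows from Theorem \ref{reg}.

If $t\le\rho(x)<\min\{2t,s\}$, then $\cE(B_{200t}(x))\ge\delta_0$. The set of these $x$ is therefore covered by at most $\Lambda/\delta_0$ balls of radius $400t$, and it contributes at most $c$ to $\int\rho^{-2}$. The set $B_s\cap\{\rho\ge s\}$ also contributes at most $c$. Summing over dyadic $t\in[r,s]$ gives the first estimate in \eqref{count}. The second follows by Fubini's theorem, because $\int_{B_{\rho(x)}(x)}|\tau|\le c\sigma$.
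\end{proof}

\subsection{Estimate for the tangential component}
We write $z=e^{t+i\theta}$ and $A(a,b)=\{a\le|z|\le b\}$. For $r\le a$ and $4a\le b\le s_0$ we call $A(a,b)$ a \emph{$\delta$-neck} if $\cE(A(s,2s))\le\delta$ for all $s\in[a,b/2]$. We then put $t_1=\log2a$ and $t_2=\log(b/2)$. If $\delta\le\delta_0$, Theorem \ref{reg} gives
\begin{equation}\label{neck}
\rho(z)\ge|z|/c,\qquad|u_t|+|u_\theta|\le c\sqrt\delta\qquad\text{for }t\in[t_1,t_2].
\end{equation}
The next lemma rests on a well-known differential inequality \cite{Pa,LiW}.

\begin{lemma}\label{tang}
There is $\delta_1\in(0,\delta_0]$ such that on every $\delta$-neck with $\delta\le\delta_1$ we have, for $t\in[t_1,t_2]$,
\[
f(t):=\int_0^{2\pi}|u_\theta|^2d\theta\le c\delta(e^{t_1-t}+e^{t-t_2})+c\sigma^2.
\]
For $t\in[t_1+1,t_2-2]$ the same bound holds for $\int_t^{t+1}\int_0^{2\pi}|u_{t\theta}|^2$.
\end{lemma}
\begin{proof}
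Let $k(t)=\int_0^{2\pi}|z^2\tau|^2d\theta$. By Lemma \ref{basic} and \eqref{neck}, the integral of $k$ over any interval of length at most one in $[t_1,t_2]$ is at most $c\sigma^2$. The equation gives
\[
\tfrac12f''=\int_0^{2\pi}\Big(|u_{t\theta}|^2+|u_{\theta\theta}|^2+u_{\theta\theta}\cdot\big(A(u)(u_t,u_t)+A(u)(u_\theta,u_\theta)-|z|^2\tau\big)\Big)d\theta.
\]
The normal part of $u_{\theta\theta}$ is $O(|u_\theta|^2)$, so the terms containing $A$ contribute at most $c\delta f$ in absolute value. For small $\delta_1$, Wirtinger's inequality yields
\[
f''\ge f+2\int_0^{2\pi}|u_{t\theta}|^2d\theta-2k.
\]
By the maximum principle,
\[
f(t)\le f(t_1)e^{t_1-t}+f(t_2)e^{t-t_2}+\int_{t_1}^{t_2}e^{-|t-t'|}k(t')\,dt',
\]
which is the first claim. For the second we integrate the differential inequality against a cut-off function supported in $[t-1,t+2]$.
\end{proof}

\subsection{The stress-energy tensor}
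The following tensors are divergence free (compare \cite[Sections 2.2 and 3.2]{La10}):
\begin{align*}
S&=w\,du\otimes du-\tfrac1{2\alpha}(1+|\nabla u|_g^2)^\alpha g,\qquad\text{resp.}\\
S&=du\otimes du-\tfrac12|\nabla u|_g^2\,g+\eps\big(\tfrac12|\Delta_gu|^2+\langle\nabla u,\nabla\Delta_gu\rangle_g\big)g\\
&\qquad-\eps(du\otimes d\Delta_gu+d\Delta_gu\otimes du).
\end{align*}
In a chart we put $\Theta=S_{11}+S_{22}$ and $\Psi=S_{11}-S_{22}-2iS_{12}$, and we let $\Phi=4u_z\cdot u_z$ be the Hopf differential. Then
\begin{equation}\label{trace}
\Theta=\frac w\alpha\big(\sigma|\nabla u|^2-e^{2\mu}\big),\qquad\text{resp. }\Theta=\eps e^{2\mu}|\Delta_gu|^2.
\end{equation}
In both cases Theorem \ref{reg} gives
\begin{equation}\label{Sbounds}
-c\le\Theta\le c\sigma\rho^{-2},\qquad|\Psi-w\Phi|\le c\sigma\rho^{-2}.
\end{equation}
The equation $\on{div}_gS=0$ reads $\partial_iS_{ij}=\Theta\,\partial_j\mu$, or equivalently
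\begin{equation}\label{dbar}
\Psi_{\bar z}=-\Theta_z+2\mu_z\Theta.
\end{equation}

\begin{lemma}\label{poh}
On a $\delta_1$-neck we have, for $s=e^t$ with $t\in[t_1,t_2]$,
\begin{align}
\int_0^{2\pi}|u_t|^2d\theta&\le c\Big(f(t)+\sigma\log\frac{2s}r+s^2\Big),\label{upper}\\
\int_{B_s}\max\{\Theta,0\}&\le c\Big(\int_0^{2\pi}|u_t|^2d\theta+\sigma\frac{r^2}{s^2}+s^2\Big).\label{lower}
\end{align}
\end{lemma}
\begin{proof}
Let $\nu=x/|x|$. Integrating $\partial_i(S_{ij}x_j)$ over $B_s$ gives
\[
\int_0^{2\pi}s^2S(\nu,\nu)\,d\theta=\int_{B_s}(1+x\cdot\nabla\mu)\Theta.
\]
By the definition of $S$ and \eqref{neck},
\[
\tfrac12|u_t|^2-c(|u_\theta|^2+s^2+\sigma r^2s^{-2})\le s^2S(\nu,\nu)\le c(|u_t|^2+\sigma r^2s^{-2}).
\]
Both claims now follow from \eqref{Sbounds} and \eqref{count}.
\end{proof}

\subsection{A lower bound for the concentration radius}

\begin{proposition}\label{radius}
Under the assumptions of Theorem \ref{main} there is $q>0$ such that $r\ge\sigma^q$ whenever $\alpha-1$, resp. $\eps$, is small.
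\end{proposition}
\begin{proof}
Otherwise there is a sequence with $\sigma_k\to0$ and $r_k\le\sigma_k^k$. We drop the index, centre the chart at a minimum point of $\rho$, and pass to the subsequence given by (ii).

\medskip\noindent\underline{Step 1:} Choice of a circle.

Fix an integer $J>\Lambda/\delta_1$. For large $k$ the annuli $A(r\sigma^{-8j},r\sigma^{-8j-8})$, $0\le j<J$, lie in $B_{\sigma^3}$. One of them has energy at most $\delta_1$ and is therefore a $\delta_1$-neck. By Lemma \ref{tang} there is a radius $s\in[r\sigma^{-8j-4},3r\sigma^{-8j-4}]$ with
\begin{equation}\label{circle}
\int_0^{2\pi}(|u_\theta|^2+|u_{t\theta}|^2)\,d\theta\le c\sigma^2\qquad\text{on }\partial B_s.
\end{equation}
We have $s\le\sigma^3$, $r/s\le\sigma^4$ and $\log(s/r)\le c\ell$. Moreover \eqref{neck} holds on $A(R,2R)$, where $R=s/\sigma$.

\medskip\noindent\underline{Step 2:} The Hopf differential satisfies
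\begin{equation}\label{hopf}
\int_{B_{2s}}|\Phi|\le c\sigma\ell^2.
\end{equation}

Let $\zeta$ be a cut-off function with $\zeta=1$ on $B_R$, support in $B_{2R}$ and $|\nabla\zeta|\le c/R$. By \eqref{dbar},
\[
\zeta\Psi=-\mathcal B(\zeta\Theta)+\frac1{\pi z}*(2\zeta\mu_z\Theta)+\frac1{\pi z}*(\zeta_{\bar z}\Psi+\zeta_z\Theta).
\]
Here $\mathcal B$ is the Beurling transform, whose norm on $L^p$ is at most $c/(p-1)$ for $1<p\le2$. From \eqref{Sbounds} and \eqref{count} we get $\|\zeta\Theta\|_{L^1}\le c\sigma\ell$ and $\|\zeta\Theta\|_{L^\infty}\le c\sigma r^{-2}$. With $p=1+1/\ell$, interpolation and H\"older's inequality give
\[
\|\mathcal B(\zeta\Theta)\|_{L^1(B_{2s})}\le c\ell\cdot\sigma\ell\,(s/r)^{2(1-1/p)}\le c\sigma\ell^2.
\]
The $L^1(B_{2s})$-norm of the second term is at most $cs\|\zeta\Theta\|_{L^1}$. Since $|\Psi|+|\Theta|\le cR^{-2}$ on $A(R,2R)$, the third term is at most $cR^{-2}$ on $B_{2s}$ and contributes at most $c\sigma^2$. Now \eqref{hopf} follows from \eqref{Sbounds}, \eqref{count} and $w\ge1$.

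\medskip\noindent\underline{Step 3:} On $\partial B_s$ we have
\begin{equation}\label{flux}
\Big|\int_0^{2\pi}u_t\,d\theta\Big|\le c\sigma^{2/3}.
\end{equation}

We lift $u|_{B_{2s}}$ to the universal cover $\tilde N$ and keep its name. By \eqref{circle} the curve $u(\partial B_s)$ has length at most $c\sigma$. Let $p$ be a point on it. As $|u_t|\le c$, the component of $\int u_t\,d\theta$ normal to $T_pN$ is $O(\sigma)$. Let $v$ be a unit tangent vector at $p$, and let $X$ be a vector field on $\tilde N$ with $X(p)=v$ and $|\nabla X|\le c$ near $p$. The divergence theorem gives
\begin{equation}\label{test}
v\cdot\int_0^{2\pi}u_t\,d\theta=\int_{B_s}\langle\tau,X(u)\rangle+\int_{B_s}\sum_i\langle\nabla_{\partial_iu}X,\partial_iu\rangle+O(\sigma).
\end{equation}

Suppose first that $\tilde N$ is homogeneous. Then we can choose a Killing field $X$ with $|\nabla X(p)|\le c$, and the second integral in \eqref{test} vanishes. Along geodesics $X$ is a Jacobi field, so $|X|+|\nabla X|\le ce^{c\,\on{dist}(p,\cdot)}$. The function $\on{dist}(p,u(\cdot))$ has gradient at most $|\nabla u|\le c/r$. Its oscillation on $B_s$ is therefore bounded by
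\[
c\sup_{x\in B_s}\int_{B_s}\frac{|\nabla u(y)|}{|x-y|}\,dy\le c+c\sqrt{\Lambda\log(2s/r)}\le c\sqrt\ell.
\]
By \eqref{count} the first integral in \eqref{test} is at most $c\sigma\ell e^{c\sqrt\ell}$, and \eqref{flux} follows.

Now let $n=2$. By (ii) the surface $\tilde N$ contains a non-constant harmonic sphere, which is weakly conformal. So $\tilde N$ is conformally equivalent to $\C P^1$. The conformal vector fields span every tangent plane, and we choose $X$ among them with $\|X\|_{C^2}\le c$. The first integral in \eqref{test} is $O(\sigma\ell)$. The second equals $\int_{B_s}\phi(u)|\nabla u|^2$, where $\phi=\frac12\on{div}X$. It suffices to prove
\begin{equation}\label{goal}
\Big|\int_{B_s}\phi(u)|\nabla u|^2\Big|\le c\eta\ell^2,\qquad\text{where }\eta=(\sigma\ell^2)^{3/4}.
\end{equation}
In a holomorphic chart of $\tilde N$ with metric $\varrho\,|du|^2$ we put $e_+=\varrho|u_z|^2$ and $e_-=\varrho|u_{\bar z}|^2$. Then $|\nabla u|^2=2(e_++e_-)$ and $|\Phi|=4\sqrt{e_+e_-}$, and the Jacobian of $u$ is $J_u=e_+-e_-$. We claim that for $x\in\overline{B_s}$ and $D_x=B_{\rho(x)/14}(x)$
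\begin{equation}\label{dich}
\sup_{D_x}e_+\le c\eta\rho(x)^{-2}\qquad\text{or}\qquad\sup_{D_x}e_-\le c\eta\rho(x)^{-2}.
\end{equation}

Since $\rho(0)=r$, we have $B_{\rho(x)}(x)\subset B_{2s}$. We rescale this disc to $B_1$. Its image is small and lies in a holomorphic chart with uniform bounds, and in this chart
\[
u_{z\bar z}+(\log\varrho)_u\,u_{\bar z}u_z=\tau/4,\qquad\|\tau\|_{L^4(B_1)}\le c\sigma.
\]
Let $\chi_1$ be the Cauchy transform of the bounded function $(\log\varrho)_uu_{\bar z}$ on $B_1$. Then $(e^{\chi_1}u_z)_{\bar z}=e^{\chi_1}\tau/4$. Since the Cauchy transform maps $L^4(B_1)$ to $L^\infty$, we get $e^{\chi_1}u_z=f_1+O(\sigma)$ with $f_1$ holomorphic and bounded. The conjugate equation gives $e^{\chi_2}\bar u_z=f_2+O(\sigma)$ in the same way.

By \eqref{hopf} we have $\int_{B_1}|f_1f_2|\le c\sigma\ell^2$, and hence $|f_1f_2|\le c\sigma\ell^2$ on $\overline{B_{1/2}}$. The functions $\log(|f_i|/c)$ are subharmonic and non-positive. The normalized Poisson kernel of $B_{1/2}$ is at least $3/4$ at all points of $B_{1/14}$. Therefore, for $z_1,z_2\in B_{1/14}$,
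\[
\log\frac{|f_1(z_1)f_2(z_2)|}{c^2}\le\frac34\cdot\frac1{2\pi}\int_0^{2\pi}\log\frac{|f_1f_2|(e^{i\theta}/2)}{c^2}\,d\theta.
\]
So $\sup|f_1|\cdot\sup|f_2|\le c\eta$ on $B_{1/14}$, which proves \eqref{dich}.

By Vitali's lemma and \eqref{count}, $\overline{B_s}$ is covered by at most $c\ell$ of the open discs $D_x$. Let $\Omega_+$ be the intersection of $B_s$ with the union of those discs of the cover which satisfy the second alternative in \eqref{dich}. Let $\Omega_-=B_s\setminus\overline{\Omega_+}$. Then $\int_{\Omega_\pm}e_\mp\le c\eta\ell$, and hence
\[
\int_{B_s}\phi(u)|\nabla u|^2=2\int_{\Omega_+}\phi(u)J_u-2\int_{\Omega_-}\phi(u)J_u+O(\eta\ell).
\]
A point of $\partial\Omega_+\cap B_s$ lies on the boundary of a disc satisfying the second alternative, and inside a disc satisfying the first. So $|\nabla u|\le c\sqrt\eta/\rho$ there. Together with \eqref{circle} this shows that $u(\partial\Omega_\pm)$ consists of closed curves of total length at most $c\sqrt\eta\,\ell$.

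Finally, $\phi\,dv_h=d\beta$ with $\beta=\frac12\iota_Xdv_h$. Every closed curve $\gamma$ in $\tilde N$ satisfies $|\int_\gamma\beta|\le c\on{length}(\gamma)^2$, as one sees for short curves by subtracting a constant form in a chart. By Stokes' theorem $|\int_{\Omega_\pm}\phi(u)J_u|\le c\eta\ell^2$. This proves \eqref{goal} and \eqref{flux}.

\medskip\noindent\underline{Step 4:} Conclusion.

By \eqref{circle}, \eqref{flux} and Wirtinger's inequality, $\int_0^{2\pi}|u_t|^2d\theta\le c\sigma^{4/3}$ on $\partial B_s$. Hence \eqref{lower} gives $\int_{B_s}\max\{\Theta,0\}\le c\sigma^{4/3}$. On the other hand, the limit $\omega$ in (ii) is bounded and non-constant, so neither $\nabla\omega$ nor $\Delta\omega$ vanishes identically. By \eqref{trace} this implies $\int_{B_s}\max\{\Theta,0\}\ge\sigma/c$, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
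We have $|\nabla u|\le c/r\le c\sigma^{-q}$. After increasing $q$ this is the first bound in \eqref{poly}. For $u_\eps$ the inequality $r\ge(\eps/r^2)^q$ is equivalent to $\sigma\le\eps^{1/(2q+1)}$. Moreover $\eps|\nabla u|^2\le c\sigma$, and by \eqref{count}
\[
\eps\int_M|\Delta u|^2\le c\sigma\int_M\rho^{-2}\le c\sigma\ell.
\]
This gives the second bound. Conditions \eqref{ent} and \eqref{epsent} follow, and the energy identity follows from \cite[Theorem 1.1]{La10}.

Now let $A(a,b)$ be a $\delta$-neck with $\delta\le\delta_1$. By Proposition \ref{radius} we have $t_2-t_1\le c\ell$. Lemma \ref{tang} and \eqref{upper} give
\[
\int_{t_1}^{t_2}\Big(\int_0^{2\pi}|u_t|^2d\theta\Big)^{1/2}dt\le c\big(\sqrt\delta+b+\sqrt{\sigma\ell^3}\big).
\]
By \eqref{neck} the same quantity bounds the oscillation of $u$ on $A(2a,b/2)$. The necks of the bubble decomposition are $\delta$-necks with $\delta$ and $b$ arbitrarily small (see \cite{DT,Pa}), and $\sigma\ell^3\to0$. This is the no-neck property.
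\end{proof}

\section{Failure of the energy identity}

In this section we prove Theorem \ref{fail}. We identify $M$ conformally with $S^2=\C\cup\{\infty\}$, on which $G=PSL(2,\C)$ acts. We write $\|\cdot\|$ for the $L^2$-norm with respect to the round metric, and $\pi$ for the nearest point projection onto $N$. Let $\omega$ be the given nondegenerate minimal sphere.

\subsection{Estimates near the minimal sphere}
Up to a factor $2$, the second variation of $E$ at $\omega$ is the quadratic form
\[
Q(\chi)=\int_{S^2}\big(|\nabla\chi|^2-A(\omega)(\nabla\omega,\nabla\omega)\cdot A(\omega)(\chi,\chi)\big)
\]
on sections $\chi$ of $\omega^*TN$. For an immersed minimal sphere, the nullity of the energy is the nullity of the area plus six \cite{EM}. So the kernel $V_0$ of $Q$ consists exactly of the fields $d\omega(X)$ with $X$ conformal. Let $V_-$ be the sum of the negative eigenspaces, let $V=V_-\oplus V_0$, and let $\Pi:L^2(S^2,\R^K)\to V$ be the orthogonal projection.

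\begin{lemma}\label{coercive}
There are $c_0,\delta>0$ such that every $v\in W^{1,2}(S^2,N)$ with $\|v-\omega\|\le\delta$ and $\Pi(v-\omega)=0$ satisfies
\[
E(v)\ge E(\omega)+c_0\|v-\omega\|^2.
\]
\end{lemma}
\begin{proof}
Let $\phi=v-\omega$. Its component normal to $T_\omega N$ is $-\frac12A(\omega)(\phi^\top,\phi^\top)+O(|\phi|^3)$. Since $\Delta\omega$ is normal,
\begin{align*}
E(v)-E(\omega)&=\int\big(|\nabla\phi|^2-2\Delta\omega\cdot\phi\big)\\
&=\int\big(|\nabla\phi|^2-A(\omega)(\nabla\omega,\nabla\omega)\cdot A(\omega)(\phi^\top,\phi^\top)+O(|\phi|^3)\big).
\end{align*}
If the lemma fails, there are $\phi_k\ne0$ with $\|\phi_k\|\to0$ and $\Pi\phi_k=0$ for which this expression is at most $\|\phi_k\|^2/k$. As $N$ is bounded, $\chi_k=\phi_k/\|\phi_k\|$ is bounded in $W^{1,2}$. A subsequence converges weakly in $W^{1,2}$ and strongly in $L^4$ to a section $\chi$ of $\omega^*TN$ with $\|\chi\|=1$ and $\Pi\chi=0$. Moreover $\|\phi_k\|^{-2}\int|\phi_k|^3\le\|\phi_k\|\,\|\chi_k\|_{L^4}^2\to0$. Hence $Q(\chi)\le0$, which contradicts $\Pi\chi=0$.
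\end{proof}

We now fix some constants, in the following order.
\begin{enumerate}
\item For small $y\in V_-$ put $\omega_y=\pi(\omega+y)$. The map $\Xi(y,\psi)=\Pi(\omega_y\circ\psi-\omega)$ from $V_-\times G$ to $V$ has invertible differential at $(0,\on{id})$. Fix a closed ball $\cO\subset G$ around $\on{id}$ such that $\Xi$ embeds $B\times\cO$ for all small closed balls $B\subset V_-$ around $0$.
\item Fix $d_0>0$ so small that $\pi$ is smooth on the $10d_0$-neighbourhood of $N$, and that points of $N$ at distance at most $10d_0$ are joined by a unique shortest geodesic. By the Poincar\'e inequality there is $\eta_0>0$ such that the mean value of any map $[-1,1]\times S^1\to N$ of energy at most $5\eta_0$ lies within $d_0$ of $N$. Fix $T_0$ such that on every cap $C_R=R^{-1}\{|z|\ge e^{T_0-1}\}$, $R\in SO(3)$, the map $\omega$ has energy at most $\eta_0$ and oscillation at most $d_0$.
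\item Decrease $\delta$ so that the following holds for all $R\in SO(3)$ and all $v\in W^{1,2}(S^2,N)$ with $\|v-\omega\|\le\delta$. The energy of $v$ outside $C_R$ is at least $E(\omega)-2\eta_0$, and the mean value of $v(R^{-1}e^{t+i\theta})$ over $|t-T_0|\le1$ lies within $2d_0$ of $\omega(R^{-1}\infty)$. This is possible because the energy is lower semicontinuous under $L^2$-convergence.
\item Decrease $\delta$ further so that $\|\omega-p\|>3\delta$ for all $p\in N$, and so that $\|\omega\circ\psi-\omega\|\le3\delta$ implies $\psi\in\cO$. This is possible for two reasons. If $\psi\to\infty$ in $G$, then $\omega\circ\psi$ subconverges to a constant. And $\omega\circ\psi=\omega$ forces $\psi=\on{id}$, because $\omega$ is injective near a fixed point of $\psi$.
\item Fix a ball $B$ as in (1) such that $4\sup|\omega_y-\omega|\le\delta$ and $E(\omega_y)<E(\omega)$ for $y\in B\setminus\{0\}$. Fix $0<\eta<\min\{\eta_0,c_0\delta^2\}$ with $E(\omega_y)\le E(\omega)-3\eta$ on $\partial B$. If $V_-=0$, then $B$ is a point and $\partial B$ is empty.
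\end{enumerate}
The first condition in (4) also shows the following. If $\mathcal K\subset C^0(S^2,N)$ is compact, then
\begin{equation}\label{proper}
\{m\in G:\|u\circ m-\omega\|\le\delta\text{ for some }u\in\mathcal K\}\quad\text{is compact.}
\end{equation}

\subsection{The space of necks}
Let $\cU=\{(m_1,m_2)\in G^2:m_1^{-1}m_2\notin SO(3)\}$ and $d_t(z)=e^tz$. By the Cartan decomposition, every pair in $\cU$ can be written as
\begin{equation}\label{cartan}
m_1=m\,d_{-T}R_1,\qquad m_2=m\,d_TR_2,\qquad m\in G,\ R_i\in SO(3),\ T>0.
\end{equation}
This representation is unique up to the circle of rotations about $0$. Thus $\cU=(G\times SO(3)^2)/S^1\times(0,\infty)$. The separation $T=T(m_1,m_2)$ and the points $p_1=R_1^{-1}(\infty)$ and $p_2=R_2^{-1}(0)$ are well defined. We put $T=0$ outside $\cU$.

If both maps $u\circ m_i$ are close to $\omega$, then $u\circ m$ has bubbles at the scales $e^{\mp T}$, and the neck between them runs from $\omega(p_1)$ to $\omega(p_2)$. We therefore define
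\[
\cC=\{(m_1,m_2,\gamma)\in\cU\times C^0([-1,1],N):\gamma(-1)=\omega(p_1),\ \gamma(1)=\omega(p_2)\}.
\]
Let $\cC^L$ be the subset on which $\gamma$ is $L$-Lipschitz. Exchanging $m_1$ and $m_2$ and reversing $\gamma$ is a free involution. We denote quotients by this involution by a bar.

Fix a lift $\tilde\omega$ of $\omega$ to the universal cover of $N$. The lift of $\gamma$ starting at $\tilde\omega(p_1)$ ends at the image of $\tilde\omega(p_2)$ under a deck transformation. This identifies the components of $\cC$ with the elements of $\pi_1(N)$. Let $\cC_0$ be the component of the identity. The next lemma is the only place where $n\ge3$ is used.

\begin{lemma}\label{topology}
For every $L$ there are a closed connected manifold $Z$ and a continuous map $f:Z\to\cC$ such that the image of $[Z]$ in $H_*(\bar\cC;\Z_2)$ does not come from $H_*(\bar\cC^L;\Z_2)$. If $\pi_1(N)$ is finite, we can take $f(Z)\subset\cC_0$.
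\end{lemma}
\begin{proof}
Only finitely many components of $\cC$ meet $\cC^L$. If $\pi_1(N)$ is infinite, we let $Z$ be a point in another component. If $\pi_1(N)$ is finite, $\cC_0$ is the space $\cC$ for $\tilde\omega$, so we may assume that $N$ is simply connected.

The set $\bar\cC^L$ can be deformed in $\bar\cC$ into a finite-dimensional manifold of broken geodesics. By Thom \cite{Th}, every mod $2$ homology class is represented by a closed manifold. So it suffices to show that $H_j(\cC;\Z_2)\to H_j(\bar\cC;\Z_2)$ is non-zero for arbitrarily large $j$.

By the Gysin sequence, the image of this map is the kernel of the cap product with the class $w_1$ of the double cover. This class is pulled back from the $12$-dimensional manifold $\bar\cU$, so $w_1^{13}=0$. It therefore suffices to show that $H_j(\bar\cC;\Z_2)\ne0$ for arbitrarily large $j$.

Suppose that this is false. By the Gysin sequence, vanishing of the mod $2$ homology in large degrees is inherited by double covers and circle bundles. We apply this to $\cC\to\bar\cC$, then to the circle bundle given by \eqref{cartan}, and then twice to $S^3\to SO(3)$. The resulting space is homotopy equivalent to $G\times P$, where
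\[
P=\{(a_1,a_2,\gamma)\in S^3\times S^3\times C^0([-1,1],N):\gamma(-1)=\varphi(a_1),\ \gamma(1)=\varphi(a_2)\}
\]
and $\varphi:S^3\to N$ is the composition of the Hopf map with $\omega$. The homology groups of $P$ are finitely generated, so $H_j(P;\Q)=0$ for large $j$. From now on we use rational coefficients.

By the Milnor-Moore theorem (see \cite[Section 21]{FHT}), $\mathcal A=H_*(\Omega N)$ is the universal enveloping algebra of the graded Lie algebra $\mathfrak l=\pi_*(\Omega N)\otimes\Q$, and it is finite-dimensional in each degree. Let $x\in\mathfrak l_2$ be the class of $\varphi$. Let $F$ be the homotopy fibre of $\varphi$, so that $H_*(F)$ is a left $\mathcal A$-module. There are fibrations
\[
\Omega N\to F\to S^3,\qquad F\to P\to S^3.
\]
Up to sign, the differential in the Wang sequence of the first is right multiplication by $x$ on $\mathcal A$. For the second it is the left action of $x$ on $H_*(F)$. Hence $x:H_j(F)\to H_{j+2}(F)$ is bijective for large $j$. In particular the Betti numbers of $F$ are bounded.

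We claim that $H_*(F)$ is finite-dimensional. This is clear if $x=0$, so let $x\neq0$. By the Poincar\'e-Birkhoff-Witt theorem, right multiplication by $x$ is injective. So $H_*(F)=\mathcal A/\mathcal Ax$, and the ordered monomials in a homogeneous basis of $\mathfrak l/\Q x$ form a basis of this space. The action of $x$ on it is induced by the derivation $[x,\cdot]$.

If $\mathfrak l$ were infinite-dimensional, we could choose a homogeneous $b_0\in\mathfrak l$ of such large degree that $b_{i+1}=[x,b_i]\ne0$ for all $i\ge0$. The products $b_ib_{j-i}$, $0\le i<j/2$, would be linearly independent in $H_*(F)$ and have the same degree. This contradicts the bound on the Betti numbers. So $\mathfrak l$ is finite-dimensional, and $[x,\cdot]$ is locally nilpotent on $\mathcal A$. Since $x$ acts injectively on $H_*(F)$ in large degrees, the claim follows.

Let $d$ be the top degree of $H_*(F)$. In the Serre spectral sequence of $F\to S^3\to N$ the term $H_n(N)\otimes H_d(F)$ survives, so $n+d=3$. Hence $n=3$, $d=0$, and $\varphi$ is an isomorphism on $H_3$. This is impossible because $\varphi$ factors through $S^2$.
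\end{proof}

\subsection{A linking argument}
Let $u\in C^0\cap W^{1,2}(S^2,N)$ and $(m_1,m_2)\in\cU$ satisfy
\begin{equation}\label{near}
E(u)\le2E(\omega)+\eta,\qquad\|u\circ m_i-\omega\|\le\delta\quad(i=1,2),\qquad T\ge T_0+1.
\end{equation}
Put $v(t,\theta)=u(m(e^{t+i\theta}))$ with $m$ as in \eqref{cartan}. By (3), the energy of $v$ on $\{|t|\le T-T_0+1\}$ is at most $5\eta_0$. So for $|t|\le T-T_0$ the mean value $\bar v(t)$ of $v$ over $[t-1,t+1]\times S^1$ lies within $d_0$ of $N$. The curve $\pi\circ\bar v$ starts within $3d_0$ of $\omega(p_1)$ and ends within $3d_0$ of $\omega(p_2)$.

We parametrize this curve linearly over $[-\frac12,\frac12]$ and join it to $\omega(p_1)$ and $\omega(p_2)$ by shortest geodesics. Since $|\bar v'|\le c$, this defines an element
\[
\Gamma(u,m_1,m_2)\in\cC^{c_1T},
\]
where $c_1$ depends only on $N$. The map $\Gamma$ is continuous and commutes with the involution.

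\begin{lemma}\label{barrier}
There is $T_1\ge T_0+1$ with the following property. If \eqref{near} holds, $T\ge T_1$, and $\Pi(u\circ m_i-\omega)=0$ for $i=1,2$, then $E(u)>2E(\omega)-\eta$ and $\|u\circ m_i-\omega\|<\delta$ for $i=1,2$.
\end{lemma}
\begin{proof}
Take a sequence of counterexamples with $T\to\infty$. The maps $u\circ m_i$ subconverge, weakly in $W^{1,2}$ and strongly in $L^2$, to maps $v_i$ to which Lemma \ref{coercive} applies. The map $v_1$ is the limit of the rescalings of $u\circ m$ on $\{|z|<1\}$, and $v_2$ of those on $\{|z|>1\}$. Hence
\[
2E(\omega)+c_0\sum_i\|v_i-\omega\|^2\le E(v_1)+E(v_2)\le\liminf E(u).
\]
Since $c_0\delta^2>\eta$, both conclusions hold far out in the sequence, a contradiction.
\end{proof}

We increase $T_1$ so that $T<T_1$ on $\cO\times\cO$.

Next we construct test maps. Let $Z$ be a closed manifold and let $f:Z\to\cC$, $f(\xi)=(m_1^\xi,m_2^\xi,\gamma^\xi)$. After a homotopy we may assume that all data are smooth and that $T(m_1^\xi,m_2^\xi)$ is equal to a constant $T_*$. We can increase $T_*$ without changing the other data in \eqref{cartan}.

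For $y=(y_1,y_2)\in B^2$ we prolong $\gamma^\xi$ at its ends by the arcs $s\mapsto\omega_{sy_i}(p_i)$, $0\le s\le1$. We parametrize the result smoothly over $[-1,1]$, constant near the end points, and call it $\gamma^\xi_y$. Define $u_{\xi,y}$ by
\[
u_{\xi,y}(m(e^{t+i\theta}))=\begin{cases}
\omega_{y_1}(R_1^{-1}e^{t+T_*+i\theta}),&t\le-T_*/2-1,\\
\gamma_y^\xi(2t/T_*),&|t|\le T_*/2,\\
\omega_{y_2}(R_2^{-1}e^{t-T_*+i\theta}),&t\ge T_*/2+1.
\end{cases}
\]
On the two remaining strips we interpolate between the outer formula and the constant $\omega_{y_i}(p_i)$, using a fixed cut-off function of $t$ and the projection $\pi$. This does not depend on the choices in \eqref{cartan}, and it is a smooth family of smooth maps. Uniformly in $(\xi,y)$ we have
\begin{equation}\label{testenergy}
E(u_{\xi,y})=E(\omega_{y_1})+E(\omega_{y_2})+O(1/T_*).
\end{equation}
All test maps obtained from $\cC_0$ are homotopic to each other, because $\cC_0$ is path connected.

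A homotopy $u^s_{\xi,y}$, $0\le s\le1$, of this family is called \emph{admissible} if it is continuous in $C^0\cap W^{1,2}$ and satisfies
\[
E(u^s_{\xi,y})\le2E(\omega)+\eta\ \text{ for all }y,\qquad E(u^s_{\xi,y})\le2E(\omega)-\eta\ \text{ for }y\in\partial(B^2).
\]

\begin{proposition}\label{link}
Let $\mathcal K\subset C^0(S^2,N)$ be compact. There is a map $f:Z\to\cC$, with values in $\cC_0$ if $\pi_1(N)$ is finite, such that for all large $T_*$ no admissible homotopy deforms the family $u_{\xi,y}$ into $\mathcal K$.
\end{proposition}
\begin{proof}
By \eqref{proper} there is $T_2\ge T_1$ which bounds $T(m_1,m_2)$ whenever \eqref{near} holds for some $u\in\mathcal K$. We take $f$ from Lemma \ref{topology} with $L=c_1T_2$. Suppose that $u^s_{\xi,y}$ is an admissible homotopy which ends in $\mathcal K$. Consider
\[
\Omega=\big\{(\xi,y,s,m_1,m_2):T(m_1,m_2)\ge T_1,\ \|u^s_{\xi,y}\circ m_i-\omega\|<\delta\ \ (i=1,2)\big\}/\Z_2.
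\]
This is a manifold with corners of dimension $\dim Z+2\dim V_-+13$, and $\Gamma$ induces a continuous map $\Omega\to\bar\cC$. The expression
\[
\mathfrak s=\big(\Pi(u^s_{\xi,y}\circ m_1-\omega),\ \Pi(u^s_{\xi,y}\circ m_2-\omega)\big)
\]
defines a continuous section of a vector bundle of rank $2\dim V_-+12$ over $\Omega$. By \eqref{proper} and Lemma \ref{barrier}, its zero set is compact and does not meet $\{y\in\partial(B^2)\}$.

We determine the zeros for $s=0$. Write $u=u_{\xi,y}$. We claim that for large $T_*$ the inequality $\|u\circ m'-\omega\|\le\delta$ implies $m'\in m_1^\xi\cO\cup m_2^\xi\cO$.

To see this, consider a sequence with $T_*\to\infty$. Suppose that $(m_i^\xi)^{-1}m'\to\infty$ for both $i$. Then, along a subsequence, the energy of $u\circ m'$ tends to zero locally away from at most two points. So $u\circ m'$ subconverges to a constant, which is excluded by (4). Hence $\psi=(m_i^\xi)^{-1}m'$ is bounded along a subsequence for one $i$. Then $\|u\circ m'-\omega_{y_i}\circ\psi\|\to0$, and (5) and (4) give $\psi\in\cO$. This proves the claim.

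By the choice of $T_1$, every point of $\Omega$ with $s=0$ is therefore represented by a pair $(m_1^\xi\psi_1,m_2^\xi\psi_2)$ with $\psi_i\in\cO$. As $T_*\to\infty$,
\[
\Pi(u_{\xi,y}\circ m_i^\xi\psi_i-\omega)\to\Xi(y_i,\psi_i)\qquad\text{in }C^1(B^2\times\cO^2),
\]
uniformly in $\xi$. Indeed, $u_{\xi,y}\circ m_i^\xi=\omega_{y_i}$ outside a cap whose area tends to zero, and both maps and their $y$-derivatives are bounded. After a change of variables, derivatives in $\psi_i$ fall on the smooth elements of $V$.

By (1), for every $\xi$ there is exactly one zero with $s=0$. It is regular, and it tends to $(y,\psi_1,\psi_2)=(0,\on{id},\on{id})$. These zeros form a copy $W_0$ of $Z$ on which $T>T_1$. We can move them inside $\Omega$ to $(0,\on{id},\on{id})$. Moreover, the path in $\Gamma(u_{\xi,0},m_1^\xi,m_2^\xi)$ lies within $10d_0$ of a fixed reparametrization of $\gamma^\xi$. So $\Gamma|_{W_0}$ is homotopic to the projection of $f$ to $\bar\cC$.

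Now we approximate $\mathfrak s$, without changing it for $s=0$, by a smooth section which is transverse to zero on all faces. We do this on a relatively compact neighbourhood of the zero set, and so closely that the new zero set $W$ is compact and avoids $\{y\in\partial(B^2)\}$. Then $W$ is a manifold with corners of dimension $\dim Z+1$. Its boundary is the disjoint union of $W_0$ and a part $W'$ on which $s=1$ or $T=T_1$.

On $W'$ we have $T\le T_2$, so $\Gamma(W')\subset\bar\cC^L$. Since $\Gamma_*[W_0]=\Gamma_*[W']$ in $H_*(\bar\cC;\Z_2)$, this contradicts the choice of $f$.
\end{proof}

\subsection{Proof of Theorem \ref{fail}}
For $\lambda\in(0,1]$ let $F_\lambda=E_{1+\lambda}-\on{vol}(M)$ on $W^{1,2+2\lambda}(M,N)$, resp. let $F_\lambda$ be $E_\eps$ with $\eps=\lambda$ on $W^{2,2}(M,N)$. Put $F_0=E$. For smooth $u$ the function $\lambda\mapsto F_\lambda(u)$ is continuous and non-decreasing on $[0,1]$. For $\lambda>0$ the functional $F_\lambda$ satisfies the Palais-Smale condition \cite{SU,La06}, and its sublevel sets are relatively compact in $C^0$. We write $u^t=\pi(e^{t\Delta_g}u)$.

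\begin{lemma}\label{smooth}
Let $\lambda_*\in(0,1]$ and $\Lambda,\nu>0$. There is $t_0\ge0$ such that for all $\lambda<\lambda_*$ close to $\lambda_*$ and all smooth $u$ with $F_\lambda(u)\le\Lambda$, the maps $u^t$, $0\le t\le t_0$, are defined and satisfy
\[
E(u^t)\le F_\lambda(u)+\nu,\qquad F_{\lambda_*}(u^{t_0})\le F_\lambda(u)+\nu.
\]
\end{lemma}
\begin{proof}
In the biharmonic case we take $t_0=0$, since $F_{\lambda_*}\le(\lambda_*/\lambda)F_\lambda$. In the other case the maps in question are equicontinuous for $\lambda\ge\lambda_*/2$, so $e^{t\Delta_g}u\to u$ uniformly in $u$ as $t\to0$. Bochner's formula gives $|\nabla e^{t\Delta_g}u|^2\le e^{ct}e^{t\Delta_g}|\nabla u|^2$. By Jensen's inequality there is $t_0>0$, independent of $u$ and $\lambda$, with $F_\lambda(u^t)\le F_\lambda(u)+\nu/2$ for $t\le t_0$. Finally $|\nabla u^{t_0}|\le c(t_0)$, so $F_{\lambda_*}(u^{t_0})-F_\lambda(u^{t_0})\le c(t_0)(\lambda_*-\lambda)$.
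\end{proof}

If $\pi_1(N)$ is finite, let $\mathcal H$ be the homotopy class of the test maps obtained from $\cC_0$. Otherwise let $\mathcal H$ be the set of all maps. Put
\[
I_+=(2E(\omega),\,2E(\omega)+\eta),\qquad I_-=(2E(\omega)-2\eta,\,2E(\omega)-\eta).
\]

\begin{proposition}\label{levels}
One of the intervals $I\in\{I_+,I_-\}$ has the following property. For every continuous $a:[0,1]\to\R$ with $a(0)\in I$ there are positive numbers $\lambda_k\to0$ and critical points $u_k\in\mathcal H$ of $F_{\lambda_k}$ with $F_{\lambda_k}(u_k)=a(\lambda_k)$.
\end{proposition}
\begin{proof}
Otherwise there are continuous functions $a_\pm$ and $\lambda_0>0$ such that $a_\pm([0,\lambda_0])\subset I_\pm$ and, for $0<\lambda\le\lambda_0$, neither $a_+(\lambda)$ nor $a_-(\lambda)$ is a critical value of $F_\lambda$ on $\mathcal H$. Let $\mathcal K$ be the $C^0$-closure of $\{F_{\lambda_0}\le2E(\omega)+\eta\}$, and take the family $u_{\xi,y}$ from Proposition \ref{link}. By \eqref{testenergy} and (5) we can choose $T_*$ so large that $E(u_{\xi,y})<a_+(0)$ for all $y$, and $E(u_{\xi,y})<a_-(0)$ for $y\in\partial(B^2)$.

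We say that $\lambda\in(0,\lambda_0]$ is \emph{reached} if the family is admissibly homotopic to a family, continuous in $C^\infty$, on which $F_\lambda<a_+(\lambda)$ for all $y$ and $F_\lambda<a_-(\lambda)$ for $y\in\partial(B^2)$. By compactness all small $\lambda$ are reached, and the set of reached values is open in $(0,\lambda_0]$.

Let $\lambda_*\le\lambda_0$ be a limit from below of reached values. By the Palais-Smale condition there is $\nu>0$ such that the intervals $[a_\pm(\lambda_*)-3\nu,a_\pm(\lambda_*)+3\nu]$ lie in $I_\pm$ and contain no critical value of $F_{\lambda_*}$ on $\mathcal H$. Take a reached value $\lambda<\lambda_*$ close to $\lambda_*$. Lemma \ref{smooth} deforms the corresponding family admissibly into one on which $F_{\lambda_*}<a_+(\lambda_*)+2\nu$, and $F_{\lambda_*}<a_-(\lambda_*)+2\nu$ on the boundary.

The deformation lemma \cite{Pal} provides a flow which does not increase $F_{\lambda_*}$ and lowers these bounds to $a_\pm(\lambda_*)-\nu$. This deformation is admissible because $E\le F_{\lambda_*}$. Finally we apply $u\mapsto u^t$ for a short time. This makes the maps smooth and changes $F_{\lambda_*}$ by less than $\nu$ on our compact family. So $\lambda_*$ is reached.

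It follows that $\lambda_0$ is reached, which contradicts Proposition \ref{link}.
\end{proof}

\begin{lemma}\label{sard}
The set $\Sigma(N)$ of all finite sums of energies of harmonic maps $S^2\to N$ has measure zero.
\end{lemma}
\begin{proof}
The Jacobi operator is Fredholm. By Lyapunov-Schmidt reduction, all harmonic maps near a given one lie on a smooth finite-dimensional submanifold of $C^{2,1/2}(S^2,N)$. Countably many such submanifolds $\mathcal N_i$ contain all harmonic spheres. Every element of $\Sigma(N)$ is a critical value of the smooth function $E(v_1)+\dots+E(v_l)$ on some product $\mathcal N_{i_1}\times\dots\times\mathcal N_{i_l}$. The claim follows from Sard's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fail}]
We apply Proposition \ref{levels} to the constant function $a\in I$. For large $k$ the resulting critical points are smooth \cite{SU,La06}. Since $M=S^2$, the limit in \eqref{EI} belongs to $\Sigma(N)$. So no subsequence satisfies \eqref{EI} if $a\notin\Sigma(N)$, and by Lemma \ref{sard} this is the case for almost every $a\in I$.
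\end{proof}

\section{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{generic}]
By the implicit function theorem, a nondegenerate minimal immersion persists under small changes of the metric and stays nondegenerate. So the set of metrics in question is open.

We show that its closure contains every metric $h$ which admits an immersed minimal sphere $\omega$. The perturbation is of the kind used for bumpy metrics \cite{Wh}. Near a point of $\omega(S^2)$ with the least number of preimages, all sheets of $\omega$ coincide. So there is an open set $U\subset N$ which meets $\omega(S^2)$ in an embedded disc $D$. Let $\zeta\ge0$ be a cut-off function with small support in $U$ which is positive somewhere on $D$, and put
\[
h_s=\big(1+s\zeta\on{dist}(\cdot,D)^2\big)h.
\]
Then $\omega$ is minimal for $h_s$, and its Jacobi operator is $J_s=J_0+2s\,\zeta\circ\omega$. Suppose that $J_{s_k}\nu_k=0$ with $\|\nu_k\|=1$ and $0\ne s_k\to0$. A subsequence of $\nu_k$ converges to some $\nu\ne0$ with $J_0\nu=0$. Testing the equation for $\nu_k$ with $\nu$ gives $\int\zeta(\omega)\,\nu_k\cdot\nu=0$. So $\nu$ vanishes on an open set, contrary to unique continuation. Hence $\omega$ is nondegenerate for all small $s\neq0$.

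Every manifold of dimension $n\ge3$ has a metric which is a product on a small tube $S^2\times B^{n-2}$. So our set is not empty.

Now assume that the universal cover of $N$ is not contractible. It remains to find immersed minimal spheres for a dense set of metrics.

Let $n=3$. If $\pi_2(N)\ne0$, then every metric admits an immersed minimal sphere by Meeks \& Yau \cite{MY}. If $\pi_2(N)=0$, the universal cover is compact, and hence it is $S^3$ by Perelman's solution of the Poincar\'e conjecture. By the theorem of Simon \& Smith \cite{Sm} it contains an embedded minimal sphere for every metric.

Let $n\ge4$. For every metric there is a non-constant harmonic sphere \cite{SU}. It is a possibly branched cover of a minimal sphere or projective plane which is prime, i.e. which does not itself cover another minimal surface non-trivially. Moore's bumpy metric theorem states that for a generic metric all prime closed minimal surfaces are free of branch points; see \cite{MoB}, and also \cite{MoS} for the non-orientable case. The prime surface, or its orientable double cover, is then an immersed minimal sphere.

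The last assertion of the corollary follows from Theorems \ref{main} and \ref{fail}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{minmax}]
Let $N=N_1\times N_2$ with the product embedding, where $N_1$ is an ellipsoid as in Remark \ref{ellipsoid} and $N_2$ is a round three-sphere of radius $R$. Let $H$ be the class of a map $S^2\times S^1\to N$ whose first component is constant and whose second component has degree one. Put
\[
a(\lambda)=\inf_{U\in H}\sup_{t\in S^1}F_\lambda(U(\cdot,t)).
\]
The function $a$ is non-decreasing and upper semicontinuous, and by Lemma \ref{smooth} it is continuous from the left. So it is continuous on $[0,1]$.

Projecting onto $N_2$ shows that $a(0)=R^2a_1$, where $a_1$ is the corresponding value for the unit sphere. We have $a_1>0$, because a family of maps with small energy can be deformed into a family of constant maps, and then has degree zero.

Let $I$ be the interval given by Proposition \ref{levels} for the target $N_1$. By Lemma \ref{sard} we can choose $R$ with $a(0)\in I\setminus\Sigma(N_1)$. The proposition yields critical points $u_k:S^2\to N_1$ with $F_{\lambda_k}(u_k)=a(\lambda_k)$. Adding a constant second component, we obtain critical points with values in $N$ and the same energy. Their weak limit and all their bubbles lie in $N_1\times\{\text{point}\}$, while their energies converge to $a(0)\notin\Sigma(N_1)$. So no subsequence satisfies \eqref{EI}.
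\end{proof}

\end{document}
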